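# Double parton scattering at leading power in four-jet production at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** QCD radiation washes out the back-to-back signature of double parton scattering (DPS) in four-jet events. We show that no choice of cuts on the dijet imbalances repairs this: the ratio of DPS to single parton scattering (SPS) falls as a power of the jet transverse momentum $Q$. We then give a selection without this suppression. It requires one forward and one backward dijet, small beam thrust, and a total transverse momentum below $\delta$ in each rapidity hemisphere. At leading power and leading-logarithmic accuracy, neither mechanism has a Sudakov factor, and all radiation harder than $\delta$ enters both through the same functions. We obtain the SPS background in closed form and a lower bound on the DPS/SPS ratio that is independent of $Q$. In the gluon channel the bound is $\pi^3(xg)^2/(2\sigma_{\rm eff}\delta^2)$. The same formulae bracket $\sigma_{\rm eff}$ without an SPS template. All results are analytic.

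## 1 Introduction

A proton contains many partons, so one proton-proton collision can host two hard interactions. Such double parton scattering (DPS) probes the joint distribution of two partons, which single parton scattering (SPS) cannot do. The four-jet final state has a large rate and has been used for this purpose from the ISR [1] to the LHC [2,3]. Its weakness is the SPS background. The effective cross section $\sigma_{\rm eff}$ is extracted from template fits and depends on the model chosen for that background [3].

The theory of the process goes back to Ref. [4]. The total DPS rate is suppressed by $1/Q^2$ relative to SPS, where $Q$ is the jet transverse momentum. At the parton level the two become comparable when both dijets are balanced [5,6], and many selections exploit this or a large rapidity separation [7,8]. Radiation, however, attaches Sudakov form factors to the balanced configuration [5]. In high-energy factorization DPS still exceeds SPS in some angular regions when the jet threshold is as low as 20 GeV [9].

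Fedkevych and Kulesza [10] quantified the effect with a parton shower, for jets of 35–100 GeV at 13 TeV. With their best cuts, radiation lowers the DPS fraction from 98% to 49%, and the DPS cross section from 171 nb to 2.2 nb. Purities of 50–90% were later found for $Z$+jets by requiring a very small $Z$ transverse momentum, which suppresses radiation from the primary scattering [11]. We know of no four-jet selection that has been shown to keep DPS at leading power after radiation.

In this work we construct one. Instead of forbidding the radiation, we place each dijet in its own rapidity hemisphere and cut only on the total momentum entering that hemisphere. The main results are the cross section in Eqs. (5), (6), (12) and (17), and the bounds (20) and (21). For comparison, Eqs. (15) and (16) bound what imbalance cuts can achieve.

Several ingredients are known.

- Beam thrust was introduced in Ref. [12] and its jet-based versions in Ref. [13]. The effect of rapidity restrictions on veto logarithms was analysed in Ref. [14].
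- The flow of conserved quantities across a fixed rapidity is an old tool in soft multiparticle production [15].
- The Regge limit of our SPS formula is high-energy factorization [16], which was applied to the background of double charm-pair production in Ref. [17].
- The power law for a recoil distribution at zero momentum is due to Parisi and Petronzio [18].

To our knowledge, the selection, the factorization common to both mechanisms and the resulting bounds are new.

Section 2 defines the framework and the cuts. Section 3 treats the parton level and then adds radiation. Section 4 summarizes the results and their limitations. The appendices contain a power-counting argument and two checks.

## 2 Phenomenology of double parton scattering with forward and backward dijets

For two distinguishable processes $A$ and $B$ we use

$$\sigma_{\rm DPS}=\frac{\sigma_A\,\sigma_B}{\sigma_{\rm eff}},\tag{1}$$

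with the two scatterings radiating independently. This is the factorized model of Ref. [10]. The constraint on the sum of the two momentum fractions is immaterial here, because one fraction in each proton will be of order $10^{-3}$ or less. Like the shower study of Ref. [10], we leave out parton correlations, perturbative splitting contributions [19] and the underlying event. We write $R=\sigma_{\rm DPS}/\sigma_{\rm SPS}$, so the DPS fraction is $R/(1+R)$.

Let $k^\pm=k^0\pm k^3$, which equals $k_Te^{\pm y}$ for a massless particle. The protons carry $P^+=\sqrt S$ and $P^-=\sqrt S$. Summing over all final-state particles in a hemisphere, we define

$$T_F=\sum_{y>0}k^-,\qquad T_B=\sum_{y<0}k^+,\qquad \mathbf q_F=\sum_{y>0}\mathbf k_T .\tag{2}$$

The sum $T_F+T_B$ is the beam thrust. We require a dijet with transverse momenta of order $Q$ in each hemisphere, and

$$T_F<\varepsilon,\qquad T_B<\varepsilon,\qquad |\mathbf q_F|<\delta,\qquad \Lambda\ll\delta\sim\varepsilon\ll Q .\tag{3}$$

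Each dijet may be subject to further infrared-safe cuts, provided that they do not veto additional radiation. They must be invariant under azimuthal rotations and reflections of that dijet alone. We assume an upper limit on the jet rapidities, so that the minus momentum of the forward dijet is at least a fixed fraction of $\varepsilon$, and likewise in the backward hemisphere.

A forward dijet of mass $M$ and minus momentum $\eta<\varepsilon$ takes a fraction $x=M^2/(\eta\sqrt S)$ from the forward proton. The selection therefore exists for $M^2<\varepsilon\sqrt S$. At 13 TeV with $\varepsilon=10$ GeV, two 35 GeV jets at a common rapidity need $y>1.95$ and $x>0.04$. Two 100 GeV jets need $y>3.0$ and $x>0.3$.

The selection rests on a kinematic fact. Every particle has $k^-\ge0$, and $k_T\le k^-$ when $y<0$. Any system with total minus momentum $\omega$ thus obeys

$$\sum_{y<0}k_T\le\omega .\tag{4}$$

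However hard a collision is and however much it radiates, it cannot send more than $\omega$ of transverse momentum into the backward hemisphere.

We work at leading power in $\delta/Q$. Logarithms $L=\ln(Q^2/\delta^2)$ are summed in the standard leading-logarithmic ladder approximation [20], with running coupling and the full leading-order splitting functions. In this approximation virtual corrections act within each ladder. Coulomb-gluon exchange between ladders and loop-induced double splitting graphs are omitted, as they are in Refs. [9,10].

## 3 Predictions for four-jet production in pp collisions

### 3.1 Parton-level analysis

Let $\sigma_i^A(\omega)$ be the cross section for producing the forward dijet when the forward proton hits an on-shell parton $i$ of minus momentum $\omega$. It is averaged over the spin and colour of $i$ and includes the dijet cuts. Define $\sigma_j^B(\omega)$ in the mirror way. We will show that both mechanisms take the form

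$$\sigma=\sum_{i,j}\int_0^\varepsilon\frac{d\omega_A}{\omega_A}\int_0^\varepsilon\frac{d\omega_B}{\omega_B}\;\mathcal L_{ij}(\omega_A,\omega_B)\,\sigma_i^A(\omega_A)\,\sigma_j^B(\omega_B).\tag{5}$$

**Double scattering.** When each dijet comes from its own scattering, $T_F=\omega_A$, $T_B=\omega_B$ and $\mathbf q_F=0$. Eq. (1) gives

$$\mathcal L^{\rm DPS}_{ij}=\frac{G_i(\omega_A)\,G_j(\omega_B)}{\sigma_{\rm eff}},\qquad G_i(\omega)=\xi f_i(\xi),\quad \xi=\frac{\omega}{\sqrt S}.\tag{6}$$

Other assignments of the jets to the two scatterings pass the $\mathbf q_F$ cut only by accident, with probability $O(\delta^2/Q^2)$. They would add to the signal, and we drop them.

**Single scattering.** Partons $a$ and $b$ produce a forward cluster $X_A$ and a backward cluster $X_B$. The momentum transfer $q=P_{X_A}-p_a$ has components

$$q^-=\omega_A=T_F,\qquad q^+=-\omega_B=-T_B,\qquad \mathbf q_T=\mathbf q_F,$$

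all of order $\delta$. Hence $q^2=-(q_T^2+m^2)$, where $m^2=\omega_A\omega_B$. Since $m$ is comparable to $q_T$, the Regge limit is not sufficient, and quark exchange must be kept.

Appendix A shows that in an axial gauge the leading graphs contain a line carrying $q$. If this line is a gluon, it joins two currents $J_A$ and $J_B$ whose other legs are on shell. Such currents are conserved [21], so up to a phase the amplitude is $J_A\cdot J_B/q^2$, with a common colour index summed.

In the rest frame of $X_A$, the vector $q$ has $(q^+,q^-,q_T)\sim(\delta^2/Q,\,Q,\,\delta)$ and is almost on shell. The current is regular there. Its transverse components equal the on-shell amplitudes $M_A^r$ ($r=1,2$) for a linearly polarized incoming gluon, up to $O(\delta/Q)$. The boost to the laboratory suppresses $J_A^-$ by $\delta/Q$. The component $J_A^+$ follows from $q\cdot J_A=0$, as in the equivalent-photon method [22]. Treating $J_B$ in the same way, we have

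$$J_A^+=\frac{2\,\mathbf q_T\cdot\mathbf M_A}{\omega_A},\qquad J_B^-=-\frac{2\,\mathbf q_T\cdot\mathbf M_B}{\omega_B}.$$

Inserting these in $J_A\cdot J_B\simeq\frac12J_A^+J_B^--\mathbf M_A\cdot\mathbf M_B$ gives

$$\mathcal M=M_A^r\,D_g^{rs}\,M_B^s,\qquad D_g^{rs}=\frac{m^2\delta^{rs}+2q_T^rq_T^s}{m^2\,(q_T^2+m^2)} .\tag{7}$$

With $w=m^2/(q_T^2+m^2)$, the eigenvalues of $m^2D_g$ are $2-w$ and $w$. Therefore

$$K_g\equiv m^4\,{\rm Tr}\,D_gD_g^\dagger=(2-w)^2+w^2 .\tag{8}$$

If the line is a quark, the amplitude is $\bar\Gamma_A(\gamma\cdot q)\Gamma_B/q^2$. Let $k_A$ and $k_B$ be light-like vectors along the beams, with $k_A^-=\omega_A$ and $k_B^+=\omega_B$. The boosts to the laboratory enhance half of the components of each spinor by $(Q/\delta)^{1/2}$ and suppress the others. The enhanced components are those that enter the on-shell amplitudes $M_A=\bar\Gamma_Au(k_A)$ and $M_B=\bar v(k_B)\Gamma_B$.

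We isolate them with the projectors $\sum uu^\dagger/\omega_A$ and $\sum vv^\dagger/\omega_B$. The longitudinal part of $q$ then drops out by the Dirac equation. Up to a sign, $\mathcal M=M_A^rD_q^{rs}M_B^s$, where $r,s$ now label helicities and

$$D_q^{rs}=\frac{\bar u_r(k_A)\,(\boldsymbol\gamma_T\cdot\mathbf q_T)\,v_s(k_B)}{m^2\,(q_T^2+m^2)} .\tag{9}$$

The helicity sum of the squared numerator is $4(k_A\cdot k_B)\,q_T^2=2m^2q_T^2$, so

$$K_q\equiv m^4\,{\rm Tr}\,D_qD_q^\dagger=2w(1-w).\tag{10}$$

The phase space splits exactly as

$$d\Phi=\frac{d^4q}{(2\pi)^4}\,d\Phi_A\,d\Phi_B,\qquad d^4q=\tfrac12\,d\omega_A\,d\omega_B\,d^2q_T .$$

We sum over $X_A$ and average over the spin and colour of $a$. By colour, rotation and reflection invariance, $\int d\Phi_A\,M_AM_A^*$ is then proportional to the unit matrix in the spin and colour of the exchanged parton. The coefficient is $2s_A\hat\sigma_{ai}$, where $s_A=p_a^+\omega_A$ and $\hat\sigma_{ai}$ is the averaged partonic cross section. The same holds for $X_B$, and $s_As_B=\hat s\,m^2$.

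Dividing by the flux $2\hat s$ and folding with the densities of $a$ and $b$, we find

$$\frac{d\sigma_{\rm SPS}}{d\ln\omega_A\,d\ln\omega_B\,dq_T^2}=\frac1{16\pi^3}\sum_i d_i\,K_i(w)\,\sigma_i^A(\omega_A)\,\sigma_{\bar\imath}^B(\omega_B).\tag{11}$$

Here $d_g=8$ and $d_q=3$, and $i$ runs over the gluon and the $2n_f$ quarks and antiquarks. Integration over $q_T<\delta$ gives Eq. (5) with

$$\mathcal L^{\rm SPS}_{ij}=\delta_{j\bar\imath}\,\frac{d_i\,\delta^2}{4\pi^3}\;t_i\!\left(\frac{\omega_A\omega_B}{\delta^2}\right),\tag{12}$$

$$t_g(r)=1-r\ln\frac{1+r}{r}+\frac{r}{2(1+r)},\qquad t_q(r)=\frac r2\ln\frac{1+r}{r}-\frac{r}{2(1+r)} .$$

Each $t_i$ is the average of $K_i/4$ over the disc $q_T<\delta$. Since $0\le w\le1$,

$$\tfrac12\le t_g\le1,\qquad 0\le t_q\le\tfrac18 .\tag{13}$$

The SPS luminosity contains no coupling, no parton density and no hard scale. Appendix B checks its helicity structure and normalization.

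### 3.2 Impact of QCD radiation

**Cuts on the dijet imbalances.** We first bound what the usual strategy can achieve. Fix the jet rapidities and the momentum fractions, and let $\mathbf q_1,\mathbf q_2$ be the two imbalances, with $q_1,q_2\ll Q$. Double logarithms come only from the incoming partons, because collinear radiation from outgoing partons stays in the jets.

At this accuracy, an incoming pair $c\in\{qq,qg,gg\}$ receives a recoil with probability density $g_c$, whose Fourier transform is [18,20]

$$W_c(b)=\exp\left[-\frac{C_c}{2\pi}\int_{1/b^2}^{Q^2}\frac{dk^2}{k^2}\,\alpha_s(k)\ln\frac{Q^2}{k^2}\right].$$

Here $C_c$ is the sum of the two Casimirs, with $W_c=1$ for $b<1/Q$ and $W_c=0$ for $b>1/\Lambda$. The Born SPS cross section is smooth in the back-to-back region [5], so

$$\frac{d\sigma_{\rm DPS}}{d^2q_1d^2q_2}=\sum_{c,c'}B_{cc'}\,g_c(\mathbf q_1)\,g_{c'}(\mathbf q_2),\qquad \frac{d\sigma_{\rm SPS}}{d^2q_1d^2q_2}=\sum_{c'}h_{c'}\,g_{c'}(\mathbf q_1+\mathbf q_2).\tag{14}$$

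The Born factors are positive and scale as $B\propto\alpha_s^4/(\sigma_{\rm eff}Q^4)$ and $h\propto\alpha_s^4/Q^4$. Cuts on the Born configuration, such as the mass cut of Ref. [10], change only their coefficients.

Now impose $q_1<\delta_1$ and $q_2<\delta_2$, taking $\delta_1\le\delta_2$ without loss of generality. Let $P_{c'}$ be the probability that the recoil of $c'$ is below $\delta_2$. Since $W_c\ge0$, we have $g_c\le g_c(0)$. The DPS channel $cc'$ thus contributes at most $B_{cc'}\,\pi\delta_1^2\,g_c(0)\,P_{c'}$.

For SPS, fix a total recoil $\mathbf K=\mathbf q_1+\mathbf q_2$ with $K<\delta_2$. The condition $|\mathbf K-\mathbf q_1|<\delta_2$ holds throughout the disc of radius $\delta_1$ centred at $\mathbf K\delta_1/\delta_2$. This centre lies within $\delta_1$ of the origin. The disc therefore covers at least a fraction $\frac23-\frac{\sqrt3}{2\pi}>\frac13$ of the region $q_1<\delta_1$.

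It follows that $\sigma_{\rm SPS}\ge\frac13h_{c'}\,\pi\delta_1^2\,P_{c'}$ for each $c'$. For every choice of the cuts,

$$R_{\rm imb}\le3\sum_{c,c'}\frac{B_{cc'}}{h_{c'}}\,g_c(0).\tag{15}$$

To evaluate $g_c(0)=\frac1{4\pi}\int db^2\,W_c$, take $\alpha_s(k)=1/[\beta_0\ln(k^2/\Lambda^2)]$ and set

$$A=\frac{C_c}{2\pi\beta_0},\qquad \ell=\ln\frac{Q^2}{\Lambda^2},\qquad u=\ln\frac1{b^2\Lambda^2}.$$

Then $W_c=(u/\ell)^{A\ell}e^{A(\ell-u)}$ for $0<u<\ell$. Extending this integral to $u=\infty$ and using Stirling's formula gives the Parisi–Petronzio law,

$$g_c(0)\le\frac1{4\pi\Lambda^2}\left[e^{-\ell}+\frac{e^{A\ell}\,\Gamma(A\ell+1)}{\ell^{A\ell}(1+A)^{A\ell+1}}\right]\simeq\frac{\sqrt{2\pi A\ell}}{4\pi\Lambda^2(1+A)}\left(\frac{\Lambda}{Q}\right)^{2A\ln(1+1/A)} .\tag{16}$$

For five flavours $\beta_0=23/(12\pi)$, and the exponent is 1.24, 1.43 and 1.55 for $qq$, $qg$ and $gg$. Up to logarithms, $R_{\rm imb}$ falls at least as fast as $Q^{-1.24}$. The loss of purity seen in Ref. [10] is therefore a parametric effect, which tighter imbalance cuts cannot remove.

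**Hemisphere cuts.** We now add radiation to Eq. (5). Consider first partons with $k_T\gg\delta$. By Eq. (3) they have $|y|>\ln(k_T/\varepsilon)$, so each belongs to the forward or the backward cluster.

For SPS, the derivation of Eq. (11) did not use the number of partons in a cluster. It holds for any multiplicity, with corrections that are powers of $\delta/k_T$.

For DPS, consider the small-$x$ parton that initiates the forward scattering at the scale $\delta$, and suppose that its minus momentum is much larger than $\varepsilon$. If this momentum ends in the forward hemisphere, the event fails the $T_F$ cut. Otherwise it is carried into the backward hemisphere by a parton with $k_T\gg\delta$. The event then fails the $\mathbf q_F$ cut, unless that parton is balanced by accident, which has probability $O(\delta^2/k_T^2)$.

In both mechanisms, then, each cluster is initiated by a parton whose momentum components are at most of order $\delta$. The observables (2) depend only on these two initiating momenta, and not on how a cluster shares its momentum among its members. By Eq. (4), later branchings cannot move more than $O(\varepsilon)$ of transverse momentum across $y=0$.

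The sum over the states of a cluster is consequently the *inclusive* dijet cross section for a proton colliding with parton $i$. Its soft and final-state collinear singularities cancel against the virtual corrections. Only the two initial-state ladders remain, and they give

$$\sigma_i^A(\omega)=\sum_{a,k}\int dx\,f_a(x,Q)\int_0^1dz\;U_{ki}(z,\tau)\;\hat\sigma_{ak}(x\sqrt S,\,z\omega),\qquad \tau=\frac1{2\pi\beta_0}\ln\frac{\alpha_s(\delta)}{\alpha_s(Q)} .\tag{17}$$

Here $U\ge0$ is the leading-order DGLAP evolution operator from $\delta$ to $Q$. The ladder on parton $i$ starts at $\delta$ in both mechanisms. In SPS this is the order of the virtuality of the exchanged line. In DPS it is the scale at which the densities in Eq. (6) are now taken.

The remaining emissions, with $k_T\lesssim\delta$, fall into four classes.

1. Those with $k_T\ll\delta$ do not affect the cuts. They cancel against virtual terms or belong to the parton densities.
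2. Those with $k_T\sim\delta$ deep inside the hemisphere of the emitting cluster leave Eq. (2) unchanged, so they also cancel.
3. Those with $k_T\sim\delta$ and $|y|\lesssim1$ fill a bounded region of $(y,\ln k_T)$. They give an $O(\alpha_s)$ correction with no factor of $L$.
4. In DPS, the small-$x$ ladder can emit at $k_T\sim\delta$ into the opposite hemisphere. This changes the scale of $G_i$ by a factor of order one, again an $O(\alpha_s)$ effect.

Eqs. (5), (6) and (12) therefore hold after radiation, with the same non-negative functions (17) for DPS and SPS.

The absence of a Sudakov factor can be made explicit. Substituting $\eta=z\omega$, radiation replaces the small-$x$ density in the Born DPS rate by

$$\widetilde G_k(\eta)=\sum_i\int_{\eta/\varepsilon}^1dz\;U_{ki}(z,\tau)\,G_i(\eta/z).\tag{18}$$

The soft endpoint $z=1$ lies inside the integration range, whereas an imbalance cut rejects emissions with $k_T\gg\delta$ at every $z$. Eq. (18) depends on $Q$ only through $\tau$, which grows as $\ln\ln Q$.

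As an example, take a constant gluon density, no quarks, $\eta=\varepsilon/2$ and $n_f=5$. Then

$$\widetilde G_g/G_g=1+\tau\int_{1/2}^1P_{gg}(z)\,dz+O(\tau^2)=1-\tfrac53\tau+O(\tau^2).$$

For $\delta=7$ GeV and $Q=35$ GeV, $\tau$ is about 0.1.

**The DPS fraction.** Define $I_i^{A,B}=\int_0^\varepsilon d\omega\,\sigma_i^{A,B}(\omega)/\omega$. Let $G_i$, without an argument, be the minimum of $G_i(\omega)$ over the contributing range. For densities that rise towards small $x$, this is $xf_i(x,\delta)$ at $x=\varepsilon/\sqrt S$. Positivity and Eq. (13) give

$$\sigma_{\rm DPS}\ge\frac1{\sigma_{\rm eff}}\sum_iG_iG_{\bar\imath}\,I_i^AI_{\bar\imath}^B,\qquad \sigma_{\rm SPS}\le\frac{\delta^2}{4\pi^3}\Big[8\,I_g^AI_g^B+\frac38\sum_qI_q^AI_{\bar q}^B\Big],\tag{19}$$

where $q$ runs over the light quarks and antiquarks. Comparing the two term by term,

$$\boxed{\;R\ge\frac{4\pi^3}{\sigma_{\rm eff}\,\delta^2}\,\min\Big\{\frac{G_g^2}{8},\ \min_q\frac{8\,G_qG_{\bar q}}{3}\Big\}\;}\tag{20}$$

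The right-hand side does not depend on $Q$, on the jet cuts or on the jet algorithm. In contrast to Eq. (15), DPS remains at leading power after radiation.

A numerically stronger form follows by keeping only the gluon term in $\sigma_{\rm DPS}$:

$$\boxed{\;R\ge\frac{R_0}{1+\kappa},\qquad R_0=\frac{\pi^3\,G_g^2}{2\,\sigma_{\rm eff}\,\delta^2}\;}\qquad \kappa=\frac3{64}\,\frac{\sum_qI_q^AI_{\bar q}^B}{I_g^AI_g^B}.\tag{21}$$

The usual approximation $I_q/I_g\simeq4/9$ [23] gives $\kappa\simeq0.093$ for five flavours. Even $I_q=I_g$ would give only $\kappa=0.47$. The bound is close to the true ratio: for gluons alone and a constant $G_g(\omega)$, Eq. (13) implies $R_0\le R\le2R_0$.

For $\sigma_{\rm eff}=15\ {\rm mb}=38.5\ {\rm GeV}^{-2}$ one has $R_0=(0.63\,G_g\,{\rm GeV}/\delta)^2$. With $\varepsilon\simeq\delta$ between 5 and 10 GeV at 13 TeV, the gluon is probed at $x\simeq(4\text{–}8)\times10^{-4}$, where $G_g$ is of order 20. Table 1 evaluates Eq. (21) with $G_g$ treated as an input rather than taken from a particular fit.

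| | $\delta=5$ GeV | $\delta=7$ GeV | $\delta=10$ GeV |
|---|---|---|---|
| $G_g=15$ | 76% | 62% | 45% |
| $G_g=20$ | 85% | 75% | 59% |
| $G_g=25$ | 90% | 82% | 69% |

*Table 1: Leading-logarithmic lower bound on the DPS fraction after radiation, for $\sigma_{\rm eff}=15$ mb and $\kappa=0.093$.*

The bound exceeds the 49% of Ref. [10] whenever $\delta<0.61\,G_g$ GeV, and it does not deteriorate as the jets become harder.

**Extraction of $\sigma_{\rm eff}$.** The cross sections $\sigma_A$ and $\sigma_B$ can be measured in events with a single forward or backward dijet, under the same cuts (3). They obey $\sigma_A\sigma_B\ge G_g^2I_g^AI_g^B$. Combining $\sigma_{4j}=\sigma_{\rm DPS}+\sigma_{\rm SPS}$ with Eq. (19) gives

$$\frac{\sigma_{4j}}{\sigma_A\sigma_B}-\frac{2(1+\kappa)\,\delta^2}{\pi^3G_g^2}\;\le\;\frac1{\sigma_{\rm eff}}\;\le\;\frac{\sigma_{4j}}{\sigma_A\sigma_B}.\tag{22}$$

No SPS simulation enters. For $\delta=5$ GeV and $G_g=20$, the interval has width $(88\ {\rm mb})^{-1}$.

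**Finite resolution.** Suppose that soft activity or the detector adds to $\mathbf q_F$ an independent random vector $\mathbf v$ of order $\delta$. The SPS bound in Eq. (19) used only the pointwise limits $K_g\le4$ and $K_q\le\frac12$. A convolution cannot raise the maximum of a density, so this bound is unchanged.

At our accuracy the DPS rate is multiplied by ${\rm Prob}(v<\delta)$. Eqs. (20) and (21) then hold with this extra factor, which does not depend on $Q$.

## 4 Summary and discussion

We have compared two ways of selecting DPS in four-jet events after QCD radiation. Cuts on the dijet imbalances leave the DPS/SPS ratio suppressed by a power of $Q$, whatever their values. The hemisphere cuts (3) remove this suppression. Both mechanisms then share the same two inclusive dijet cross sections and differ only in a two-parton luminosity, which we have given in closed form. This yields a $Q$-independent lower bound on the purity and a template-free interval for $\sigma_{\rm eff}$. The derivation applies equally to other pairs of forward and backward hard systems.

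These statements hold in the DPS model (1) and in the ladder approximation. They are not an all-order factorization proof. Table 1 is an evaluation of a leading-logarithmic formula, and we have performed no simulation. The $O(\alpha_s(\delta))$ corrections are enhanced at small $x$ and may be sizeable. Requiring forward jets also costs rate, which we have not evaluated numerically.

Two experimental effects need a dedicated study. The first is the underlying event, to which beam thrust is known to be sensitive [24]. At our accuracy $T_F$ and $T_B$ may be computed from jets above $\delta$ alone, in the spirit of Ref. [13], which should reduce this sensitivity. The second is the transverse momentum lost beyond the calorimeter. Both will limit how small $\delta$ can usefully be, so the measurement is best suited to runs with low pile-up.

## A Graphs without a soft line

We use the gauge $A^3=0$, take generic momenta and set $Q=1$. Then $\sqrt{\hat s}\sim1/\delta$.

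Call a line of a tree graph *forward* if all external partons on one side of it belong to $\{a\}\cup X_A$, and define *backward* lines likewise. A line that is both carries $q$.

Suppose there is no such line, and remove all maximal forward and backward subtrees. What remains is a connected graph with at least two legs of each kind, since a single forward or backward leg would carry $q$. It thus has $n\ge4$ legs. Each of its internal lines carries the plus momentum of a non-empty proper subset of the forward partons, and the minus momentum of such a subset of the backward partons. Its virtuality is therefore of order $\hat s$.

A forward subtree is $O(1)$ in the rest frame of $X_A$, where the gauge condition reads $A^+=O(\delta^2)A^-$. The boost to the laboratory enhances only the plus component, by $1/\delta$. No component of a gluon subtree therefore exceeds $O(1)$. A quark subtree is at most $O(\hat s^{1/4})$, like an external spinor. The same holds for backward subtrees.

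By dimensional analysis the whole graph is at most $O(\hat s^{(4-n)/2})$, which is $O(1)$ or smaller. The graphs kept in Eqs. (7) and (9) are $O(1/\delta^2)$, so they dominate.

## B Checks of the single-scattering formula

**Helicity structure.** Eq. (7) can be written as

$$D_g^{rs}=\frac{\delta^{rs}}{m^2}+\frac{2q_T^rq_T^s-q_T^2\,\delta^{rs}}{m^2(q_T^2+m^2)} .$$

The first term has no pole. It predicts that when the two sub-amplitudes absorb gluons of equal helicity, the full amplitude is their product divided by $m^2$, for every $q_T/m$.

We test this on the Parke–Taylor amplitude [25] with colour order $(a,1,2,3,4,b)$. Take one negative-helicity gluon $i\in\{a,1,2\}$ and one $j\in\{3,4,b\}$. For any forward parton $k$ and backward parton $l$, $|\langle kl\rangle|^2\simeq p_k^+p_l^-$. Hence

$$|A_6|=\frac{(p_i^+p_j^-)^2}{|\langle a1\rangle\langle12\rangle\langle34\rangle\langle4b\rangle|\sqrt{p_a^+p_2^+p_3^-p_b^-}},\qquad |A_4(a,1,2,k_A)|=\frac{\omega_A\,(p_i^+)^2}{|\langle a1\rangle\langle12\rangle|\sqrt{p_a^+p_2^+}} .$$

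With the mirror expression for the backward amplitude, $|A_6|=|A_4^A|\,|A_4^B|/(\omega_A\omega_B)$, as predicted.

**Normalization.** For $m\ll q_T$, Eq. (11) becomes $d\sigma/dq_T^2=cF_AF_B$, with $c=8/(4\pi^3)$ and $F=\int d\ln\omega\,\sigma_g$. In high-energy factorization [16] this form also applies when a cluster is a single scattered parton of Casimir $C$.

The gluon flux of such a parton is $d(xg)/dq_T^2=\alpha_sC/(\pi q_T^2)$, which fixes $cF=\alpha_sC/(\pi q_T^2)$. For two such partons,

$$\frac{d\sigma}{dq_T^2}=\frac{\alpha_s^2\,CC'}{\pi^2c\,q_T^4}=\frac{\pi\alpha_s^2\,CC'}{2q_T^4}.$$

For gluons this is the known small-angle result $9\pi\alpha_s^2/(2q_T^4)$, which confirms the value of $c$.
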